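\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\allowdisplaybreaks
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\dn}{\partial_\nu}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\norm}[2][]{\|#2\|_{#1}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Arbitrary long-term behaviour in a chemotaxis-fluid system with oxygen exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the chemotaxis-Navier-Stokes system
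\begin{align*}
 n_t+u\cdot\na n&=\Delta n-\chi\na\cdot(n\na c)+\kappa n-\mu n^2\\
 c_t+u\cdot\na c&=\Delta c-nc\\
 u_t+(u\cdot\na)u&=\Delta u+\na P+n\na\Phi,\qquad \na\cdot u=0
\end{align*}
in bounded smooth domains $\Om\subset\R^3$ into which oxygen enters according to $\dn c=g(1-c)$. For $g=0$, solutions are known to approach constants. We show that for $g>0$ the system can imitate any finite-dimensional dynamics. Let $\kappa,\mu>0$ or $\kappa=\mu=0$, and let a potential $\Phi$, a dissipative ordinary differential equation and a tolerance be given. Then $\Om$ and the constants $\chi,g$ can be chosen such that an open set of initial data leads to global bounded classical solutions whose oxygen differences between finitely many points obey that equation, up to the tolerance, for all times. In particular, the system can be chaotic, and the unique stationary state of the model without fluid and growth need not be globally attractive.\\
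\textbf{Math Subject Classification (2020):} 35B40, 35B25, 35Q92, 37B40, 92C17
\end{abstract}

\section{Introduction}

Bacteria in a sealed container use up their oxygen, and after that little happens. Bacteria in contact with air are constantly resupplied, and suspensions of \textit{Bacillus subtilis} then form striking patterns (\cite{tuval}). This article asks what the usual model of such suspensions predicts for large times in the second situation.

The model goes back to \cite{tuval}. Bacteria of density $n$ diffuse, consume oxygen of concentration $c$ and swim up its gradient. Both are carried by a fluid with velocity $u$ and pressure $P$, on which the bacteria act through a gravitational potential $\Phi$. With logistic growth included as in \cite{lankeit}, the equations are
\begin{equation}\label{sys}
\begin{aligned}
 n_t+u\cdot\na n&=\Delta n-\chi\na\cdot(n\na c)+\kappa n-\mu n^2,\\
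 c_t+u\cdot\na c&=\Delta c-nc,\\
 u_t+(u\cdot\na)u&=\Delta u+\na P+n\na\Phi,\qquad \na\cdot u=0
\end{aligned}
\end{equation}
in a bounded smooth domain $\Om\subset\R^3$. Bacteria cannot leave, the fluid sticks to the boundary, and oxygen dissolves in proportion to its distance from saturation:
\begin{equation}\label{bc}
 \dn n=\chi n\dn c,\qquad \dn c=g(1-c),\qquad u=0\qquad\text{on }\partial\Om .
\end{equation}

In the sealed case $g=0$ the long-term behaviour is simple. For $\kappa,\mu>0$, Lankeit \cite{lankeit} constructed weak solutions that eventually are smooth and tend to $(\frac\kappa\mu,0,0)$, whatever the domain, the sensitivity $\chi$ and the size of the data. Convergence to constants for $\kappa=\mu=0$ was shown in \cite{taowinkler,wk_arma,wk_tams}. Recently, global classical solvability for large data has been obtained for the fluid-free system and for its coupling to a Stokes fluid in $\R^3$ (\cite{swy2,swy1}).

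As is pointed out in \cite{lankeit}, however, $g=0$ is not natural at a surface between water and air. For $g>0$, global solutions (weak ones in three dimensions) were found in \cite{braukhoff,brtang}. Braukhoff and Lankeit \cite{brlank} proved that without fluid and growth there is exactly one stationary state for each bacterial mass, and that it is not constant. Whether solutions converge to it was left open (see the discussion in \cite{flm}). Fuest, Lankeit and Mizukami \cite{flm} proved convergence in a parabolic-elliptic simplification under a smallness condition, and local stability was treated by Li and Li \cite{lili}. For related results under Dirichlet conditions see \cite{yangahn,cls}, and for work involving logistic terms the references in \cite{hk}. To our knowledge, it has remained undecided whether a bounded solution of \eqref{sys}, \eqref{bc} can fail to converge.

We show that it can, and that no list of possible long-term behaviours could take the place of the convergence theorems. Throughout, we fix
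\begin{equation}\label{par}
 \Phi\in C^\infty(\R^3)\qquad\text{and either}\quad\kappa,\mu>0\quad\text{or}\quad\kappa=\mu=0.
\end{equation}
The phase space is $\cX=C^0(\overline\Om)\times W^{1,4}(\Om)\times W^{1,2}_{0,\sigma}(\Om)$, and $\cX_+$ is its open subset where $n>0$ and $0<c<1$ in $\overline\Om$. Vector fields are locally Lipschitz continuous and defined on open sets. A continuous curve $Z$ in the domain of a vector field $F$ is called a \emph{$\delta$-solution} of $F$ if
\begin{equation}\label{dsol}
 \Big|Z(t)-Z(s)-\int_s^tF(Z)\Big|\le\delta\,(1+t-s)\qquad\text{whenever }s\le t .
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{par}. Let $m\in\mathbb N$, $R>0$, $\delta>0$, and let $F$ be a vector field on $\R^m$ with $F(z)\cdot z<0$ for $|z|=R$. For every sufficiently large $\chi$ there are a bounded smooth domain $\Om\subset\R^3$, constants $g\in(0,\delta)$ and $\lambda,M>0$, points $p_0,\dots,p_m\in\Om$ and an open set $\cU\subset\cX_+$ with the following properties.\\
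i) The solutions of \eqref{sys}, \eqref{bc} with initial data in $\cU$ are global, classical and uniformly bounded in $\cX$.\\
ii) For each of them,
\[
 Z(s):=M\Big(c\big(p_l,\tfrac s\lambda\big)-c\big(p_0,\tfrac s\lambda\big)\Big)_{l=1,\dots,m}
\]
is a $\delta$-solution of $F$ on $[0,\infty)$ with $|Z|\le R+1$.\\
iii) There are data $(n_0^z,c_0^z,0)\in\cU$, depending continuously on $z\in\overline B_R$, for which $|Z(0)-z|\le\delta$.
\end{theorem}

By Gronwall's lemma, for small $\delta$ the curve $Z$ is close to a trajectory of $F$ on every time window of prescribed length, however late. Thus limit cycles, strange attractors and any number of coexisting attractors can be seen in the oxygen concentration. No coefficient function is adjusted to achieve this: we only choose two constants and the domain. We single out two forms of nonconvergence.

\begin{theorem}\label{thm:osc}
Assume \eqref{par}. For every sufficiently large $\chi$ there are a bounded smooth domain $\Om$ diffeomorphic to a ball, $g>0$, $p\in\Om$ and a nonempty open set of data in $\cX_+$, containing data with $u_0=0$, whose solutions are global, classical and bounded, and for which $c(p,t)$ has no limit as $t\to\infty$.
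\end{theorem}

\begin{theorem}\label{thm:chaos}
Assume \eqref{par}. For every sufficiently large $\chi$ there are $\Om$ and $g>0$ such that the semiflow of \eqref{sys}, \eqref{bc} has positive topological entropy on a compact, positively invariant set of states with $n\ge0$ and $0\le c\le 1$.
\end{theorem}

If $\Phi$ is constant and $u_0=0$, then $u\equiv0$, and all three theorems hold for the fluid-free system as well. For $\kappa=\mu=0$, Theorem \ref{thm:osc} hence answers the convergence question left open in \cite{brlank} in the negative. (The normalization used there is obtained upon replacing $c$ by $\chi c$.)

The results have limits. Our domains are small and consist of chambers joined by narrow necks, so nothing is said about convex domains. The fluid moves slowly and is not what drives the dynamics. The term $c_t$ is essential, so the parabolic-elliptic system is not covered. Finally, we prove approximation in the sense of \eqref{dsol}, not conjugacy of flows.

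The proof has two parts. In Section \ref{sec:red} we show that the values of $n$ and $c$ in the chambers follow a system of ordinary differential equations for all times (Proposition \ref{prop:red}). In Section \ref{sec:net} we study these networks. For large $\chi$ they resemble semiconductor circuits (Lemma \ref{lem:circ}), but without a battery. The central observation is that three chambers of very different sizes can sustain an oscillation (Lemma \ref{lem:osc}). This oscillation pumps bacteria through any slow circuit attached to it (Lemma \ref{lem:pow}), and circuits powered in this way can be wired to produce any vector field (Lemmata \ref{lem:mono} and \ref{lem:any}).

Several ideas are borrowed. Realization of prescribed vector fields in parabolic equations was developed by Pol\'a\v cik and others (see \cite{polacik}, and \cite{vakulenko} for a fluid model), where coefficient functions, sources or nonlinearities serve as parameters. Reductions on dumbbell domains are classical for reaction-diffusion equations (\cite{halevegas,morita}). The flux through our necks turns out to be that of Scharfetter and Gummel \cite{sg}. We use Tikhonov's elimination of fast variables and Pontryagin's averaging criterion for limit cycles. Lemma \ref{lem:mono} multiplies by adding logarithms, as analogue electronics does, and Lemma \ref{lem:any} adapts a device of Smale \cite{smale}.

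\textbf{Notation.} We write $\norm[p]{\cdot}$ for the norm of $L^p$, $A$ for the Stokes operator and $e^{t\Delta}$ for the Neumann heat semigroup. The constant $C$ may change from line to line.

\section{Reduction to a network of chambers}\label{sec:red}

Let
\[
 B(d):=\frac d{e^d-1},\qquad \cJ(a,b,d):=B(-d)\,a-B(d)\,b .
\]
The function $B$ is analytic, positive and decreasing, and $B(-d)=e^dB(d)=B(d)+d$. Hence $\partial_d\cJ$ is a convex combination of $a$ and $b$. It tends to $a$ as $d\to\infty$ and to $b$ as $d\to-\infty$.

A \emph{network} has nodes $i=0,\dots,N$ with volumes $V_i>0$ and supplies $\gamma_i>0$, and conductances $k_{ij}=k_{ji}\ge0$ such that the graph with edges $\{k_{ij}>0\}$ is connected. We identify it with the system
\begin{equation}\label{net}
\begin{aligned}
 V_i\dot n_i&=\sum_jk_{ij}\cJ\big(n_j,n_i,\chi(c_i-c_j)\big)+V_i(\kappa n_i-\mu n_i^2),\\
 V_i\dot c_i&=\sum_jk_{ij}(c_j-c_i)+\gamma_i(1-c_i)-V_in_ic_i
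\end{aligned}
\end{equation}
on $(0,\infty)^{N+1}\times(0,1)^{N+1}$. The aim of this section is the following statement.

\begin{proposition}\label{prop:red}
Let a network, $\chi>0$, a compact set $\cK$ of states of \eqref{net} and $\eta>0$ be given. Then there are a bounded smooth domain $\Om$, $g\in(0,\eta)$, points $p_i\in\Om$, an open set $\cU\subset\cX_+$ and a bounded linear map $(n,c,u)\mapsto X=(n_i,c_i)_i$, with $c_i=c(p_i)$ and $\sum V_in_i$ proportional to $\int_\Om n$, such that:\\
i) Solutions with data in $\cU$ are global and uniformly bounded in $\cX$, and $X$ is an $\eta$-solution of \eqref{net} on $[0,\infty)$ with $\dist(X(0),\cK)<\eta$.\\
ii) There are data in $\cU$ with $u_0=0$, depending continuously on $X^0\in\cK$, for which $|X(0)-X^0|<\eta$.
\end{proposition}

\subsection{Local existence and basic properties}

The local theory is standard, and we only indicate how the boundary conditions enter.

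\begin{lemma}\label{lem:loc}
For any bounded smooth $\Om$ and $\chi,g>0$, problem \eqref{sys}, \eqref{bc} generates a continuous local semiflow on $\cX$. Solutions are smooth for $t>0$, and $\cX_+$ is positively invariant. In $\cX_+$, the mass $\int n$ is constant if $\kappa=\mu=0$ and at most $\max\{\int n_0,\frac\kappa\mu|\Om|\}$ otherwise.

Suppose that a family of solutions starts in a bounded subset of $\cX_+$ and has a common bound for $\norm[4]{\na c}+\norm[2]{\na u}$. Then these solutions are global and uniformly bounded in $\cX$, and for $t\ge1$ they lie in a compact subset of $\cX$.
\end{lemma}
\begin{proof}
We use the contraction argument of \cite[Lemma 2.1]{lankeit}. The function $1-c$ is propagated by the heat semigroup with homogeneous Robin condition. In the formula for $n$ we read $e^{t\Delta}\na\cdot$ as the adjoint of $-\na e^{t\Delta}$. This incorporates the no-flux condition, and $\norm[\infty]{e^{t\Delta}\na\cdot f}\le Ct^{-\frac12-\frac3{2p}}\norm[p]{f}$ for $t\le1$. Parabolic and Stokes regularity theory give smoothness, the maximum principle gives the invariance, and integration gives the mass bound. For a family as in the statement, $\norm[7/2]{n(\chi\na c+u)}\le C\norm[28]{n}\le C\norm[\infty]{n}^{27/28}$ and $\kappa n-\mu n^2\le C$. Variation of constants on intervals of length at most one thus bounds $\norm[\infty]{n}$. Global existence follows, and compactness results from the smoothing of the semigroups.
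\end{proof}

\subsection{The domain}

We fix the objects given in Proposition \ref{prop:red} and embed the graph in $\R^3$, with vertices far apart. Let the chamber $D_i$ consist of a ball around the $i$-th vertex and of thin arms along the adjacent edges up to their midpoints. We take $\partial D_i$ smooth except at these midpoints, which are the only points where two chambers touch. In a ball $\{|y|<10r\}$ around the midpoint of $\{i,j\}$, with suitable Euclidean coordinates $y=(y',y_3)$, we let $D_i$ and $D_j$ be the two halves of the cone $\{|y'|<|y_3|\}$. These balls are to be disjoint and to meet no other chamber. We arrange that $|D_i|=V_i$ and pick $\gamma>0$ with $\gamma|\partial D_i|<\gamma_i$ for all $i$. Then we wrinkle the spherical part of $\partial D_i$, keeping the volume, until $\gamma|\partial D_i|=\gamma_i$.

Next we open the necks. Let $\zeta\colon\R\to[0,1]$ be smooth and even, with $\zeta=1$ on $[-r,r]$ and $\zeta=0$ outside $(-2r,2r)$. For small $\eps>0$ we replace the cone belonging to $\{i,j\}$ by
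\[
 \big\{|y'|^2<y_3^2+\tfrac12a^2\zeta(y_3/3)\big\},\qquad a:=\frac{\eps k_{ij}}{2-\sqrt2}.
\]
This yields a smooth domain $\Om^\eps$. The waists $\{y_3=0\}$ cut it into pieces $\Om_i\supset D_i$, with indicator functions $1_i$. As $\eps\to0$, we have $|\Om_i|\to V_i$ and $\gamma|\partial\Om_i\cap\partial\Om^\eps|\to\gamma_i$.

In the oblate spheroidal coordinates $y_3=s\cos\vartheta$, $|y'|=\sqrt{a^2+s^2}\sin\vartheta$, the wall near the waist is $\{\vartheta=\frac\pi4\}$. We call $\{|s|<2r,\ \vartheta<\frac\pi4\}$ the \emph{neck}. In each neck adjacent to $\Om_i$, oriented so that $s>0$ in $\Om_i$, we put
\[
 \phi_i:=\frac12+\frac{\zeta(s)}\pi\arctan\frac sa+\frac{1-\zeta(s)}2\operatorname{sgn}s ,
\]
and elsewhere $\phi_i:=1_i$. The $\phi_i$ form a smooth partition of unity. For the rest of this section, norms refer to $\Om^\eps$ and constants are independent of $\eps$.

\begin{lemma}\label{lem:geo}
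i) We have $\dn\phi_i=0$, $\norm[\infty]{\Delta\phi_i}+\norm[2]{\phi_i-1_i}\le C\eps$, and $\norm[p]{\na\phi_i}\le C\eps^{\frac3p-1}$ for $2\le p\le4$. The integral of $\Delta\phi_i$ over the half of the neck $\{i,j\}$ lying in $\Om_j$ is $\eps k_{ij}$, and that over the other half is $-\eps k_{ij}$.\\
ii) On each $\Om_i$, Poincar\'e's inequality, the embedding $W^{1,2}\hookrightarrow L^6$ and the trace inequality $\int_{\partial\Om_i}f^2\le C\norm[L^2(\Om_i)]{f}\norm[W^{1,2}(\Om_i)]{f}$ hold uniformly in $\eps$.\\
iii) For $f\in W^{2,2}(\Om^\eps)$ with $\dn f=0$ and for $w\in D(A)$,
\[
 \norm[6]{\na f}\le C\norm[2]{\Delta f}+C\eps^{-1}\norm[2]{\na f},\qquad
 \norm[3]{\na w}^2\le C\norm[2]{Aw}\norm[2]{\na w}+C\eps^{-1}\norm[2]{\na w}^2 .
\]
iv) There is a smooth $\ell$ with $\ell=0$ and $\dn\ell=1$ on $\partial\Om^\eps$ and $\norm[W^{1,\infty}]{\ell}+\norm[2]{\Delta\ell}\le C$.
\end{lemma}
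\begin{proof}
i) The coordinates are orthogonal, so $\dn s=0$. Moreover,
\[
 |\na s|^2=\frac{a^2+s^2}{s^2+a^2\cos^2\vartheta}\le2,\qquad \Delta s=\frac{2s}{s^2+a^2\cos^2\vartheta},
\]
so that $\arctan\frac sa$ is harmonic. Thus $\Delta\phi_i$ is supported in $\{r\le|s|\le2r\}$, where it is $O(\eps)$. Since $a+|s|$ is comparable to $\eps+|y|$, we have $|\phi_i-1_i|\le C\eps/(\eps+|y|)$ and $|\na\phi_i|\le C\eps/(\eps+|y|)^2$, which gives the norms. The flux of $\na\phi_i$ through the waist is
\[
 \int_0^{\pi/4}\frac{2\pi a^2\sin\vartheta\cos\vartheta}{\pi a\cos\vartheta}\,d\vartheta=(2-\sqrt2)a=\eps k_{ij},
\]
and the last claim follows from the divergence theorem.

ii) In each half of a modified cone we stretch $y'$ so that the cross-section at height $y_3>0$ gets the radius $y_3+a\zeta(y_3/3)$. This map and its inverse have uniformly bounded derivatives. It turns the tips of $\Om_i$ into truncated cones, and thus $\Om_i$ into a domain of uniform Lipschitz character.

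iii) The curvature of $\partial\Om^\eps$ is at most $C/\eps$, so $\dn|\na f|^2\le C\eps^{-1}|\na f|^2$ (\cite[Lemma 2.7]{lankeit}). Hence $\norm[2]{D^2f}^2\le\norm[2]{\Delta f}^2+C\eps^{-1}\int_{\partial\Om^\eps}|\na f|^2$, and ii) gives the first estimate. By \cite[Lemma 1]{heywood}, $\norm[3]{\na w}\le C(\norm[2]{Aw}^{1/2}\norm[2]{\na w}^{1/2}+\norm[2]{\na w})$ holds in three-dimensional domains with a constant that depends only on the uniform $C^3$-regularity of the boundary, and not on the size of the domain. We apply this in $\eps^{-1}\Om^\eps$ and scale back.

iv) Near a waist we take $\ell=(|y'|^2-y_3^2-\frac12a^2)/(8y_3^2+2a^2)^{1/2}$. This function has the required boundary values and is homogeneous of degree one in $(y,a)$, so $|\na\ell|\le C$ and $|D^2\ell|\le C/(\eps+|y|)$. A fixed partition of unity joins it to the signed distance from the remaining boundary.
\end{proof}

We now choose $\Om:=\sqrt\eps\,\Om^\eps$ and $g:=\gamma\sqrt\eps$. In the variables $y=x/\sqrt\eps$, $\tau=t/\eps$ and $w=\sqrt\eps\,u$, the problem is posed in $\Om^\eps$ and reads
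\begin{equation}\label{resc}
\begin{aligned}
 n_\tau+w\cdot\na n&=\Delta n-\chi\na\cdot(n\na c)+\eps(\kappa n-\mu n^2),&\qquad \dn n&=\chi n\dn c,\\
 c_\tau+w\cdot\na c&=\Delta c-\eps nc,& \dn c&=\eps\gamma(1-c),\\
 w_\tau+(w\cdot\na)w&=\Delta w+\na \widetilde P+\eps^{3/2}n\,(\na\Phi)(\sqrt\eps y),& w|_{\partial\Om^\eps}&=0 ,
\end{aligned}
\end{equation}
with $\na\cdot w=0$.

\subsection{A priori estimates}

At the waists $\na c$ is of order $1/\eps$, so chemotaxis cannot be treated as a perturbation. We therefore split off the large part of the gradient. Define $\tilde c$ by
\[
 1-\tilde c=(1+\eps\gamma\ell)(1-c),
\]
so that $\dn\tilde c=0$ for $\tau>0$. Let $\bar c=\sum\bar c_i\phi_i$ be the $L^2$-orthogonal projection of $\tilde c$ onto the span of the $\phi_i$, and put
\[
 \psi:=\tilde c-\bar c,\qquad v:=e^{-\chi\bar c}n,\qquad b:=\chi\na(c-\bar c)+w .
\]
The first equation becomes
\begin{equation}\label{veq}
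 n_\tau=\na\cdot\big(e^{\chi\bar c}(\na v-vb)\big)+\eps(\kappa n-\mu n^2),
\end{equation}
with no flux through the boundary. We consider initial data in $\cX_+$ with
\begin{equation}\label{data}
 \norm[\infty]{n_0}<1+\max_{X\in\cK}|X|,\qquad \norm[2]{\na w_0}<\eps^{3/2},\qquad \sup_{0\le\tau\le1}\norm[W^{1,4}]{e^{\tau\Delta}\psi_0}<\eps .
\end{equation}
For fixed $\eps$, these conditions are open.

\begin{lemma}\label{lem:apriori}
For small $\eps$, every solution satisfying \eqref{data} is global, and at all times
\begin{gather*}
 \norm[8]{n}+|\bar c_i|\le C,\qquad |\partial_\tau\bar c_i|\le C\eps,\qquad \norm[2]{\na w}\le C\eps^{3/2},\\
 \norm[W^{1,2}]{c-\bar c}\le C\eps,\qquad \norm[W^{1,4}]{c-\bar c}\le C\eps^{1/4},\qquad
 \int_{\tau_1}^{\tau_2}\norm[2]{\na v}^2\,d\tau\le C+C\eps^{1/2}(\tau_2-\tau_1).
\end{gather*}
\end{lemma}
\begin{proof}
The Gram matrix of the $\phi_i$ tends to $\operatorname{diag}(V_i)$ and $0<c<1$, so $|\bar c_i|\le C$. Also $\int n\le C$, and $\norm[8]{n_0}+\norm[3]{\na c_0}\le C$. Let $M_1$ exceed the last constant, and consider the maximal interval on which
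\begin{equation}\label{boot}
 \norm[8]{n}+\norm[3]{\na c}\le M_1 .
\end{equation}
Constants $C_1$ and the smallness of $\eps$ may depend on $M_1$, whereas constants $C$ may not.

\emph{The fluid.} Let $Y=\norm[2]{\na w}^2$. Testing with $Aw$ and using $\norm[2]{(w\cdot\na)w}\le\norm[6]{w}\norm[3]{\na w}$ and Lemma \ref{lem:geo} iii), we find
\[
 Y_\tau+\tfrac12\norm[2]{Aw}^2\le CY^3+C\eps^{-1}Y^2+C_1\eps^3 .
\]
Here $Y\le C\norm[2]{Aw}^2$, so the nonlinear terms can be absorbed while $Y\le\eps^2$. Since $Y(0)<\eps^3$, we get $Y\le C_1\eps^3$, and $\norm[6]{w}\le C_1\eps^{3/2}$.

\emph{The oxygen.} We have $\tilde c_\tau=\Delta\tilde c+f$ with
\[
 f=-(1+\eps\gamma\ell)(w\cdot\na c+\eps nc)+\eps\gamma(1-c)\Delta\ell-2\eps\gamma\na\ell\cdot\na c,\qquad\norm[2]{f}\le C_1\eps .
\]
From $\frac d{d\tau}\int\tilde c\phi_i=\int\tilde c\Delta\phi_i+\int f\phi_i$ we infer $|\partial_\tau\bar c_i|\le C_1\eps$. Therefore
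\[
 \norm[2]{\psi_\tau-\Delta\psi}=\norm[2]{f+\Delta\bar c-\bar c_\tau}\le C_1\eps,\qquad\dn\psi=0 .
\]
Orthogonality gives $|\int_{\Om_i}\psi|=|\int\psi(1_i-\phi_i)|\le C\eps\norm[2]{\psi}$, so $\norm[2]{\psi}\le C\norm[2]{\na\psi}$ by Poincar\'e's inequality on the pieces. Testing with $\psi$ now yields $\norm[2]{\psi}\le C_1\eps$. By the spectral theorem, Lemma \ref{lem:geo} iii) and interpolation between $L^2$ and $L^6$,
\[
 \norm[2]{\na e^{\tau\Delta}h}\le\tau^{-1/2}\norm[2]{h},\qquad\norm[4]{\na e^{\tau\Delta}h}\le C\eps^{-3/4}\tau^{-7/8}\norm[2]{h}\qquad(0<\tau\le1).
\]
Variation of constants, started at time $(\tau-1)_+$, and \eqref{data} give $\norm[2]{\na\psi}\le C_1\eps$ and $\norm[4]{\na\psi}\le C_1\eps^{1/4}$. Since $\norm[W^{1,p}]{c-\tilde c}\le C\eps(1+\norm[p]{\na\tilde c})$, Lemma \ref{lem:geo} i) leads to
\begin{equation}\label{best}
 \norm[W^{1,2}]{c-\bar c}+\norm[2]{b}\le C_1\eps,\qquad\norm[W^{1,4}]{c-\bar c}+\norm[4]{b}\le C_1\eps^{1/4},\qquad\norm[3]{\na c}\le C+C_1\eps^{1/4}.
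\end{equation}

\emph{The bacteria.} For $p\in\{2,8\}$ we have $\frac d{d\tau}\int e^{\chi\bar c}v^p=p\int v^{p-1}n_\tau-(p-1)\chi\int\bar c_\tau e^{\chi\bar c}v^p$. By \eqref{veq}, Young's inequality and \eqref{best},
\begin{equation}\label{vp}
 \frac d{d\tau}\int e^{\chi\bar c}v^p+\frac1C\norm[2]{\na v^{p/2}}^2\le C\int|b|^2v^p+C_1\eps\int v^p\le C_1\eps^{1/2}\norm[W^{1,2}]{v^{p/2}}^2 .
\end{equation}
Interpolation of $L^8$ between $L^1$ and $L^{24}$, Sobolev's inequality and the mass bound show that $\norm[W^{1,2}]{v^4}^2\le C\norm[2]{\na v^4}^2+C$. For small $\eps$, \eqref{vp} thus implies $\frac d{d\tau}\int e^{\chi\bar c}v^8+\frac1C\int e^{\chi\bar c}v^8\le C$, whence $\norm[8]{n}\le C$.

If $M_1$ was chosen large and $\eps$ is small, \eqref{boot} has been strictly improved. It therefore persists, and the solution is global by Lemma \ref{lem:loc}. The bound for $\na v$ follows on integrating \eqref{vp} with $p=2$.
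\end{proof}

\subsection{Passing to the limit. Proof of Proposition \ref{prop:red}}

The flux of bacteria through a neck can be found without knowing the profile of $n$ there. It suffices to test with an approximate solution of the adjoint equation.

\begin{proof}[Proof of Proposition \ref{prop:red}]
Fix points $y_i\in D_i$ away from the necks, let $p_i=\sqrt\eps y_i$, and in the rescaled variables put $c_i:=c(y_i)$ and $n_i:=V_i^{-1}\int_{\Om_i}n$. We return to the time $t=\eps\tau$. Below, $o(1)$ refers to $\eps\to0$, uniformly in time and in the data satisfying \eqref{data}, and $\mathcal E$ denotes any quantity bounded by $o(1)+C\norm[2]{\na v}$. By Lemma \ref{lem:apriori},
\begin{equation}\label{err}
 \int_s^t|\mathcal E|\le o(1)(1+t-s).
\end{equation}
Morrey's inequality near $y_i$ gives $c_i=\bar c_i+o(1)$, and hence $\norm[W^{1,2}(\Om_i)]{c-c_i}=o(1)$. Moreover $\norm[L^2(\Om_i)]{n-e^{\chi\bar c_i}v}\le C\norm[L^4(\Om_i)]{\bar c-\bar c_i}\norm[4]{v}=o(1)$, so that $\norm[L^2(\Om_i)]{n-n_i}=\mathcal E$ by Poincar\'e's inequality.

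We test the second equation of \eqref{resc} with $\phi_i$. By Lemma \ref{lem:geo} i) and ii),
\begin{align*}
 \frac d{dt}\int c\phi_i&=\frac1\eps\int c\Delta\phi_i+\gamma\int_{\partial\Om^\eps}(1-c)\phi_i-\int nc\phi_i+\frac1\eps\int cw\cdot\na\phi_i\\
 &=\sum_jk_{ij}(c_j-c_i)+\gamma_i(1-c_i)-V_in_ic_i+\mathcal E .
\end{align*}
For the first equation let $Q_d(h)=(1-e^{-dh})/(1-e^{-d})$, with $Q_0(h)=h$. Then
\[
 Q_d''+dQ_d'=0,\quad Q_d(0)=0,\quad Q_d(1)=1,\quad Q_d'(0)=B(-d),\quad Q_d'(1)=B(d).
\]
In the neck $\{i,j\}$ we put $\theta_i:=Q_d(\phi_i)$ with $d=\chi(\bar c_i-\bar c_j)$, and outside the necks adjacent to $\Om_i$ we put $\theta_i:=1_i$. In that neck $\chi\na\bar c=d\na\phi_i$, and therefore
\[
 \Delta\theta_i+\chi\na\bar c\cdot\na\theta_i=Q_d'(\phi_i)\Delta\phi_i .
\]
Since also $\dn\theta_i=0$, we obtain
\[
 \frac d{dt}\int n\theta_i=\frac1\eps\int nQ_d'(\phi_i)\Delta\phi_i+\int(\kappa n-\mu n^2)\theta_i+\frac1\eps\int nb\cdot\na\theta_i+\int n\,\partial_t\theta_i .
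\]
By Lemma \ref{lem:geo} i), the first two terms equal the right-hand side of the first equation in \eqref{net} up to $\mathcal E$. The third is at most $C\eps^{-1}\norm[8]{n}\norm[2]{b}\norm[8/3]{\na\phi_i}\le C\eps^{1/8}$ in modulus. The fourth is $O(\eps)$, because $|\partial_td|\le C$ and thus $|\partial_t\theta_i|\le C|\phi_i-1_i|$. Finally, $\int n\theta_i=V_in_i+o(1)$ and $\int c\phi_i=V_ic_i+o(1)$. By integration and \eqref{err}, $X$ is an $\eta$-solution of \eqref{net} if $\eps$ is small.

We define $\cU$ by \eqref{data} and $\dist(X(0),\cK)<\eta$. Then i) holds, boundedness being a consequence of Lemma \ref{lem:loc}. For ii), given $X^0=(n_i^0,c_i^0)_i$, we take $n_0=\sum n_i^0\phi_i$, $\tilde c_0=\sum c_i^0\phi_i$ and $w_0=0$. For small $\eps$ these data lie in $\cX_+$, and they satisfy $\psi_0=0$ and $X(0)=X^0+o(1)$.
\end{proof}

\section{Dynamics of networks}\label{sec:net}

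\subsection{Emulation}

We will pass through several singular limits, and each has to tolerate the errors made in the next. Let us first note that $\eta$-solutions can be smoothed. If $X$ is an $\eta$-solution of $G$ on $[0,T]$, put $k(t)=X(t)-\int_0^tG(X)$, solve $\tilde k'=k-\tilde k$ with $\tilde k(0)=k(0)$, and let $\tilde X=X-k+\tilde k$. Then \eqref{dsol} gives
\begin{equation}\label{smooth}
 \tilde X(0)=X(0),\qquad|\tilde X-X|\le2\eta,\qquad|\tilde X'-G(X)|\le2\eta .
\end{equation}
While $X$ remains in a given compact set, we thus have $\frac d{dt}\Psi(\tilde X)=(\na\Psi\cdot G)(\tilde X)+O(\eta)$ for smooth $\Psi$. Hence smooth changes of variables and linear changes of time affect $\eta$ only by a constant factor. Moreover, a strict inequality for $\na\Psi\cdot G$ that keeps exact solutions from crossing a level set of $\Psi$ does the same for $\tilde X$ if $\eta$ is small. We call this the \emph{barrier argument}. In each of the following proofs, $\eta$ is chosen last.

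\begin{definition}\label{def:emu}
Let $F$ and $G$ be vector fields with domains $O$ and $O'$, let $K\subset O$ be compact and $\delta>0$. We say that $G$ \emph{$(K,\delta)$-emulates} $F$ if there are $\lambda,\eta>0$, an affine map $\Pi$, a continuous $\iota\colon K\to O'$ with $\Pi\circ\iota=\mathrm{id}$ and a compact $K'\subset O'$ with the following property: Whenever $X$ is an $\eta$-solution of $G$ on $[0,T]$ with $\dist(X(0),\iota(K))\le\eta$ and $\Pi X([0,T])\subset K$, then $X$ stays in $K'$ and $\Pi X(\cdot/\lambda)$ is a $\delta$-solution of $F$. A class of vector fields \emph{emulates} $F$ if for all $K$ and $\delta$ one of its members $(K,\delta)$-emulates $F$.
\end{definition}

\begin{lemma}\label{lem:trans}
If $G$ $(K,\delta)$-emulates $F$, there are $K''$ and $\eta$ such that every $H$ which $(K'',\eta)$-emulates $G$ also $(K,\delta)$-emulates $F$, the maps $\Pi$ and $\iota$ being obtained by composition.
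\end{lemma}
\begin{proof}
Take $\eta$ from Definition \ref{def:emu}, and let $K''$ be a compact neighbourhood of $K'\cup\iota(K)$ in $O'$. Let $\Pi',\iota'$ belong to $H$, and let $Y$ be an $\eta'$-solution of $H$ which starts $\eta'$-close to $\iota'\iota(K)$ and satisfies $\Pi\Pi'Y\in K$. For small $\eta'$, the curve $\Pi'Y$ starts in the interior of $K''$ and $\eta$-close to $\iota(K)$. As long as it stays in $K''$, it is a rescaled $\eta$-solution of $G$ and hence lies in $K'$. So it never leaves $K''$, and both emulation properties apply.
\end{proof}

The next lemma is a version of Tikhonov's theorem for a cascade of fast variables.

\begin{lemma}\label{lem:fast}
Consider a family of systems
\[
 z'=f(z,w)+o(1),\qquad\eps_kw_k'=h_k(z,w_1,\dots,w_k)+o(1),\quad k=1,\dots,\bar k,
\]
in a limit in which $0<\eps_k\to0$, with smooth $f,h_k$ and locally uniform errors. Let $\omega$ be a smooth function on an open set $O$ such that on its graph all $h_k$ vanish and all eigenvalues of $D_{w_k}h_k$ have negative real parts. Let $K\subset O$ be compact and $r>0$. Then for each system sufficiently close to the limit there is $\eta>0$ such that $\eta$-solutions starting $\eta$-close to the graph over $K$ satisfy $|w-\omega(z)|\le r$ as long as $z\in K$. In particular, the family emulates $z\mapsto f(z,\omega(z))$.
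\end{lemma}
\begin{proof}
Let $A_k(z)=D_{w_k}h_k(z,\omega(z))$, and let $P_k(z)$ be the positive definite solution of $A_k^TP_k+P_kA_k=-I$. For $e=w-\omega(z)$ and $\Psi_k=P_ke_k\cdot e_k$, exact solutions with small $e$ and $z$ near $K$ satisfy
\[
 \eps_k\Psi_k'\le-|e_k|^2+C|e_k|\Big(|e_k|^2+\sum_{l<k}|e_l|\Big)+o(1).
\]
We choose $r\gg r_{\bar k}\gg\dots\gg r_1>0$ in this order. Close to the limit, $\Psi_k'<0$ holds on the face $\{\Psi_k=r_k^2\}$ of the tube $\{\Psi_l\le r_l^2\text{ for all }l\}$, and the barrier argument applies.
\end{proof}

\subsection{Strong chemotaxis}

A \emph{circuit} is a system
\begin{equation}\label{circ}
 V_i\dot\rho_i=\sum_jk_{ij}\cJ(\rho_j,\rho_i,x_i-x_j),\qquad
 V_i\dot x_i=\sum_jk_{ij}(x_j-x_i)+q_i-V_i\rho_i
\end{equation}
for densities $\rho_i>0$ and potentials $x_i\in\R$, $i=1,\dots,N$. Here $V_i>0$, $q_i\ge0$, $k_{ij}=k_{ji}\ge0$, and the sums include a \emph{ground} node $j=0$ with $(\rho_0,x_0)\equiv(1,0)$.

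If $\kappa=\mu=0$, the total mass may drift along $\eta$-solutions of \eqref{net}, although it does not along solutions of \eqref{sys}. In this case we add
\begin{equation}\label{anchor}
 V_0-\sum_iV_in_i
\end{equation}
to the right-hand side of the equation for $V_0\dot n_0$ and speak of the \emph{anchored} network. For $\kappa,\mu>0$, the anchored network is \eqref{net} itself.

\begin{lemma}\label{lem:circ}
Let a circuit, $K$ and $\delta$ be given. For every sufficiently large $\chi$, some anchored network $(K,\delta)$-emulates the circuit. Here $x_i=\chi(c_i-\frac12)$, and if $\kappa=\mu=0$, then \eqref{anchor} vanishes on $\iota(K)$. If the graph of the circuit is connected and all $q_i>0$, the network has the same graph.
\end{lemma}
\begin{proof}
After a small change of the coefficients, the graph is connected and all $q_i>0$. Let $n_*=\frac\kappa\mu$, or $n_*=1$ if $\kappa=\mu=0$, and let $\Lambda=\chi n_*/2$. Give the ground a large volume $V_0$ and put $q_0=V_0$. We take the network with volumes $V_i$, conductances $\Lambda k_{ij}$ and supplies $n_*q_i$, write $n_i=n_*\rho_i$ and $c_i=\frac12+\frac{x_i}\chi$, and use the time $\Lambda t$. Then \eqref{net} turns into \eqref{circ} for $i=0,\dots,N$, with the additional terms
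\[
 \Lambda^{-1}\kappa V_i\rho_i(1-\rho_i)\qquad\text{and}\qquad-\tfrac2\chi(q_i+V_i\rho_i)x_i ,
\]
respectively. Over $K$, the equations with $i\ge1$ therefore differ from those of the circuit by $O(r+\frac1\chi)$ as long as $|\rho_0-1|\le2r/\chi$ and $|x_0|\le2r$. We fix $r$ small and $\chi$ large. In the anchored network,
\[
 \rho_0'=\Lambda^{-1}\beta\,(1-\rho_0)+O(V_0^{-1}),\qquad x_0'=1-\rho_0-\tfrac2\chi(1+\rho_0)x_0+O(V_0^{-1}),
\]
where $\beta=\kappa\rho_0$ if $\kappa>0$ and $\beta=1$ otherwise. For large $V_0$, this field points strictly into the rectangle $\{|\rho_0-1|\le r/\chi,\ |x_0|\le r\}$. We define $\iota$ by $x_0=0$ and $\rho_0=1-V_0^{-1}\sum_{i\ge1}V_i\rho_i$ and conclude by the barrier argument.
\end{proof}

\subsection{A self-sustained oscillation}

Bacteria flow from $j$ to $i$ exactly if $\rho_je^{-x_j}>\rho_ie^{-x_i}$, and in an equilibrium of a connected circuit $\rho_ie^{-x_i}=1$ for all $i$. We now construct a circuit in which this quantity is large on average at one node, for all times.

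A very large chamber connected to the ground behaves like a weakly damped pendulum. We insert a smaller chamber into the connection. Its density falls while its potential rises, and vice versa. During one half of a swing, this weakens the restoring force on the way out and strengthens it on the way back. At suitable amplitudes the gain exceeds all losses.

\begin{lemma}\label{lem:osc}
For every $\delta>0$ there are a circuit whose graph is the path $0,1,2$, with $q_1,q_2>0$, numbers $\alpha\ge\frac1\delta$ and $\eta,C>0$, a state $Y_*$ and a compact set $\cA$ of states with the following property. Every $\eta$-solution starting $\eta$-close to $Y_*$ stays in $\cA$ and satisfies
\begin{equation}\label{avg}
 \Big|\int_s^t\Big(\frac{\rho_2e^{-x_2}}\alpha-1\Big)\Big|\le C+\delta(t-s)\qquad\text{for }s\le t .
\end{equation}
If it is defined on $[0,\infty)$, then $x_2(t)$ has no limit as $t\to\infty$.
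\end{lemma}
\begin{proof}
We take
\[
 k_1:=k_{01}=100,\quad k_2:=k_{12}=1,\quad N_1=100,\quad N_2=1000,\quad V_1=W,\quad V_2=\eps^{-2},\quad q_i=N_iV_i,
\]
where first $W$ will be chosen large and then $\eps$ small. Write $k=k_1+k_2$, $x=x_2$, $d_1=x_1$, $d_2=x-x_1$, $J_1=k_1\cJ(1,\rho_1,d_1)$ and $J_2=k_2\cJ(\rho_1,\rho_2,d_2)$. The circuit is
\begin{equation}\label{osc}
\begin{aligned}
 W\dot\rho_1&=J_1-J_2,&\qquad W\dot d_1&=k_2d_2-k_1d_1+W(N_1-\rho_1),\\
 \dot\rho_2&=\eps^2J_2,&\dot x&=N_2-\rho_2-\eps^2k_2d_2 .
\end{aligned}
\end{equation}

\emph{Step 1: Steady conduction.} For $\rho_2=N_2$, $x\in\R$ and $W\in[1,\infty]$ we solve
\begin{equation}\label{steady}
 J_1=J_2,\qquad\rho_1-N_1=(k_2d_2-k_1d_1)/W
\end{equation}
for $\rho_1>0$ and $d_1$. We use the positive quantities
\[
 s_i=\frac{\partial J_i}{\partial d_i},\quad b_1=k_1B(d_1),\quad b_2=k_2B(-d_2),\quad b_3=k_2B(d_2),\quad\Sigma=s_1+s_2+\frac{k(b_1+b_2)}W .
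\]
For $W<\infty$, the second equation in \eqref{steady} expresses $d_1$ by $\rho_1$, and then
\[
 J_1-J_2=k_1B(-d_1)(1-\rho_1)+k_2B(d_2)(N_2-\rho_1)+W\rho_1(N_1-\rho_1).
\]
This function of $\rho_1$ has the derivative $-W\Sigma/k<0$, is positive at $1$ and negative at $N_2$. For $W=\infty$ we have $\rho_1=N_1$, and $J_1-J_2$ increases in $d_1$ with slope at least $k$. So in both cases there is a unique solution, and $1<\rho_1<N_2$. By the implicit function theorem it is analytic in $(x,1/W)$. From now on $s_i,b_i,\Sigma$ are evaluated at this solution, so that $k_i\le s_i\le k_iN_2$, and $J(x)$ is the common value of $J_1$ and $J_2$. Differentiation of \eqref{steady} gives
\[
 p:=\partial_xd_1=\frac{s_2+k_2(b_1+b_2)/W}\Sigma,\qquad W\partial_x\rho_1=k_2-kp,\qquad \partial_xJ=\frac{b_2s_1p+b_1s_2(1-p)}{b_1+b_2}.
\]
As $p$ lies between $\frac{s_2}{s_1+s_2}$ and $\frac{k_2}k$, the functions $p$, $1-p$ and $\partial_xJ$ are bounded above and below by positive constants independent of $x$ and $W$. The zero of $J$ is $x_e=\ln N_2$, since $J_1=J_2=0$ means $\rho_1=e^{d_1}$ and $N_2=\rho_1e^{d_2}$.

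Let $U(x)=\int_{x_e}^xJ$ and $H=\frac12y^2+U(x)$. For $E>0$, the level $\{H=E\}$ is a periodic orbit of
\begin{equation}\label{ham}
 x'=y,\qquad y'=-J(x),
\end{equation}
and we write $\langle\cdot\rangle_E$ for time averages over it. Its period is at most $C$, it reaches $x_e-\sqrt E/C$, and $|x'|\le\sqrt{2E}$. It thus spends a fixed fraction of its period in $\{x\le x_e-\sqrt E/(2C)\}$, so that
\begin{equation}\label{large}
 \langle N_2e^{-x}\rangle_E\to\infty\quad\text{as }E\to\infty,\quad\text{uniformly in }W.
\end{equation}

\emph{Step 2: The friction.} Let $W<\infty$. With $\rho_1(x),d_1(x)$ from Step 1, we substitute
\[
 \rho_2=N_2-\eps y,\qquad\rho_1=\rho_1(x)+\eps\hat\rho,\qquad d_1=d_1(x)+\eps\hat d
\]
and use the time $\eps t$. On compact sets, \eqref{osc} becomes
\begin{equation}\label{osc2}
\begin{aligned}
 x'&=y-\eps k_2d_2(x)+O(\eps^2),\\
 y'&=-J(x)-\eps(b_2\hat\rho-s_2\hat d+b_3y)+O(\eps^2),\\
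 \eps W\hat\rho'&=-(b_1+b_2)\hat\rho+(s_1+s_2)\hat d-(b_3+k_2-kp)y+O(\eps),\\
 \eps W\hat d'&=-W\hat\rho-k\hat d-Wpy+O(\eps).
\end{aligned}
\end{equation}
The matrix of the last two equations has negative trace and positive determinant. Lemma \ref{lem:fast} therefore keeps $(\hat\rho,\hat d)$ within any prescribed distance $r$ of the values given by
\[
 \Sigma\hat d=\big(b_3+k_2-kp-(b_1+b_2)p\big)y,\qquad\hat\rho=-py-k\hat d/W .
\]
Put $a_i=(s_i+kb_i/W)/\Sigma$, so that $a_1+a_2=1$. At these values, $b_2\hat\rho-s_2\hat d+b_3y=\sigma_1y$ with $\sigma_1=a_1(b_3-b_2p)+a_2(b_1p-k_2+kp)$. Consequently,
\begin{equation}\label{Hdot}
 H'=-\eps\big(D(x,y)+O(r+\eps)\big),\qquad D:=\sigma_1y^2+k_2d_2J .
\end{equation}
Along orbits of \eqref{ham} we have $\oint d_2J=-\oint d_2y'=\oint(1-p)y^2$. Hence the integral of $D$ over one period is
\begin{gather*}
 \cM_W(E)=2\int_{\{U<E\}}\sigma(x)\sqrt{2(E-U(x))}\,dx,\\
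 \sigma:=\sigma_1+k_2(1-p)=a_2p(k_1+b_1)+a_1\big(k_2(1-p)+b_3-b_2p\big).
\end{gather*}
This expression is also defined for $W=\infty$. It is continuous in $1/W$ and analytic in $E>0$.

\emph{Step 3: A change of sign.} For $W=\infty$ we have $\rho_1=N_1$ and $a_2=p=s_2/(s_1+s_2)$, and
\[
 J=k_1B(-d_1)-b_1N_1=b_2N_1-b_3N_2 .
\]
As $x\to\infty$, both $d_i$ tend to $\infty$. Thus $b_1,b_3\to0$, $b_2/J\to1/N_1$ and $p\to k_2N_1/(k_1+k_2N_1)=\frac12$, so that
\[
 \frac\sigma{|J|}\to-\frac1{4N_1}=-\frac1{400}.
\]
As $x\to-\infty$, both $d_i$ tend to $-\infty$. Thus $b_2\to0$, $b_1/|J|\to1/N_1$, $b_3/|J|\to1/N_2$ and $p\to k_2N_2/(k_1N_1+k_2N_2)=\frac1{11}$, so that
\[
 \frac\sigma{|J|}\to\frac1{121N_1}+\frac{10}{11N_2}=\frac3{3025}.
\]
Using $U$ as variable of integration on either side of $x_e$, we find
\[
 \cM_\infty(E)=\frac23(2E)^{3/2}\Big(\frac3{3025}-\frac1{400}+o(1)\Big)\qquad\text{as }E\to\infty .
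\]
By this and \eqref{large} we can fix $E_1$ with $\cM_\infty(E_1)<0$ and $\langle N_2e^{-x}\rangle_E\ge\frac1\delta$ for all $E\ge E_1$ and all $W$. Then we fix $W<\infty$ with $\cM_W(E_1)<0$.

For this $W$, we have $a_2b_1-a_1b_2=(s_2b_1-s_1b_2)/\Sigma\ge-Ws_1/k$, whence $\sigma\ge a_1b_3-Ws_1/k$. So $\sigma$ is bounded from below. As $x\to-\infty$, we have $b_1,b_3\to\infty$, $b_2\to0$ and $a_1\to1$, and therefore $\sigma\to\infty$. Since $U$ is comparable to $(x-x_e)^2$, it follows that $\cM_W(E)/E\to\infty$. By analyticity, $\cM_W$ has an isolated zero $E_*>E_1$ at which it passes from negative to positive values. We put $\alpha:=\langle N_2e^{-x}\rangle_{E_*}\ge\frac1\delta$.

\emph{Step 4: Trapping.} Choose $E_-<E_*<E_+$ such that $\langle D\rangle_{E_-}<0<\langle D\rangle_{E_+}$ and such that $|\langle N_2e^{-x}\rangle_E-\alpha|\le\frac12\alpha\delta$ for $E$ in a neighbourhood of $[E_-,E_+]$. On a slightly larger annulus than $\{E_-\le H\le E_+\}$, integration along the orbits of \eqref{ham} provides smooth functions $\Gamma_1,\Gamma_2$ with
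\[
 (y\partial_x-J\partial_y)\Gamma_1=D-\langle D\rangle_H,\qquad(y\partial_x-J\partial_y)\Gamma_2=N_2e^{-x}-\langle N_2e^{-x}\rangle_H .
\]
By \eqref{Hdot}, $(H+\eps\Gamma_1)'=-\eps(\langle D\rangle_H+O(r+\eps))$. For small $r$ and $\eps$, this is positive where $H+\eps\Gamma_1=E_-$ and negative where $H+\eps\Gamma_1=E_+$. Let $Y_*$ be a state with $H=E_*$ and with $(\hat\rho,\hat d)$ at the values from Step 2. Lemma \ref{lem:fast} and the barrier argument confine $\eta$-solutions starting near $Y_*$ to a compact set $\cA$ over the annulus. Along their smoothed versions, $\Gamma_2'$ differs from $\rho_2e^{-x}-\alpha$ by at most $\alpha\delta$ if $\eps$ and then $\eta$ are small. Integration gives \eqref{avg}. Finally, by \eqref{osc2} and Gronwall's lemma, $(x,y)$ follows an orbit of \eqref{ham} in the annulus closely for a full period after any given time. So $x$ does not converge.
\end{proof}

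\subsection{The oscillation as a source of power}

A \emph{powered circuit} is a system
\begin{equation}\label{pow}
\begin{aligned}
 V_i\dot\rho_i&=\sum_jk_{ij}\cJ(\rho_j,\rho_i,x_i-x_j)+S_ie^{x_i}-\beta_i\rho_i,\\
 V_i\dot x_i&=\sum_jk_{ij}(x_j-x_i)+q_i-V_i\rho_i
\end{aligned}
\end{equation}
without ground node, in which $S_i\ge0$ and $q_i\ge\beta_i\ge0$. We obtain the new terms by drawing bacteria from node $2$ of the oscillator and discharging them into the ground.

\begin{lemma}\label{lem:pow}
Circuits emulate every powered circuit.
\end{lemma}
\begin{proof}
Let \eqref{pow}, with nodes labelled $i\ge3$, and $K,\delta$ be given. Take the oscillator of Lemma \ref{lem:osc} for a small number $\delta'$. For a new parameter $\eps\to0$ let $L=\ln(\sqrt\alpha/\eps)$. We add the nodes $i\ge3$ to the oscillator, with volumes $V_i$, supplies $\eps(q_i-\beta_i)$ and mutual conductances $\eps k_{ij}$, and connect them by
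\[
 k_{i0}=\frac{\eps\beta_i}L,\qquad k_{i2}=\frac{\eps S_i}{L\sqrt\alpha}.
\]
We write the state of node $i\ge3$ as $(\eps\rho_i,x_i-L)$. This defines $\Pi$, and $\iota$ puts the oscillator into the state $Y_*$. For $j\in\{0,2\}$, uniformly on compact sets,
\[
 \cJ(\rho_j,\eps\rho_i,x_i-L-x_j)=\eps L\big(\alpha^{-1/2}\rho_je^{-x_j}e^{x_i}-\rho_i+o(1)\big).
\]
While $(\rho_i,x_i)_{i\ge3}\in K$ and the oscillator is near $\cA$, the equations of the latter are perturbed by $O(\eps)$. For small $\eps$ and $\eta$, it thus remains in $\cA$, and \eqref{avg} holds. With $\Theta=\rho_2e^{-x_2}/\alpha$ and in the time $\eps t$, the other equations read
\begin{align*}
 V_i\rho_i'&=\sum_{j\ge3}k_{ij}\cJ(\rho_j,\rho_i,x_i-x_j)+S_ie^{x_i}\Theta-\beta_i\rho_i+\alpha^{-1/2}(\beta_ie^{x_i}-S_i\rho_i)+o(1),\\
 V_ix_i'&=\sum_{j\ge3}k_{ij}(x_j-x_i)+q_i-V_i\rho_i+\alpha^{-1/2}S_i+o(1).
\end{align*}
The terms with $\alpha^{-1/2}$ are bounded by $C_K\sqrt{\delta'}$, where $C_K$ depends on \eqref{pow} and $K$ only. It remains to replace $\Theta$ by $1$. On intervals $I$ of length at most one in the new time, \eqref{avg} gives $|\int_I(\Theta-1)|\le C\eps+\delta'$. By the second equation and \eqref{smooth}, $x_i$ is $O(\eta)$-close to a function with Lipschitz constant $C_K$. Integration by parts therefore shows that
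\[
 \Big|\int_Ie^{x_i}(\Theta-1)\Big|\le C_K(C\eps+\delta')+O(\eta).
\]
We choose $\delta'$, $\eps$ and $\eta$ small, in this order.
\end{proof}

\subsection{Arbitrary vector fields}

By a \emph{monomial system} we mean
\begin{equation}\label{mono}
 \dot y_l=1-\sum_{p:\,l(p)=l}s_p\,y^{2\theta_p},\qquad l=0,\dots,m,\qquad y\in(1,\infty)^{m+1}.
\end{equation}
Here $p$ runs through a finite set, $l(p)\in\{0,\dots,m\}$, $s_p>0$, the vector $\theta_p=(\theta_{p0},\dots,\theta_{pm})$ has nonnegative entries with sum one, and $y^{2\theta_p}=\prod_ly_l^{2\theta_{pl}}$.

\begin{lemma}\label{lem:mono}
Powered circuits emulate every monomial system.
\end{lemma}
\begin{proof}
We use three kinds of nodes. The node $\mathsf A_l$ stores $y_l$, the node $\mathsf B_l$ takes its logarithm, and $\mathsf C_p$ averages the logarithms, exponentiates and sends the result to $\mathsf A_{l(p)}$. With a parameter $L\to\infty$, their coefficients and states are as follows.
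\[
\begin{array}{c|cccc|c}
 &V&q&S&\beta&(\rho,x)\\\hline
 \mathsf A_l&1&1&0&1&(a_l,\ Ly_l)\\
 \mathsf B_l&L^{-1}&0&L^{-1}&0&(b_l,\ \xi_l)\\
 \mathsf C_p&L^{-8}&L^{-2}&s_pe^{-L}&0&(L^4r_p,\ L+\zeta_p)
\end{array}
\]
The conductances are $L^{-2}$ between $\mathsf B_l$ and $\mathsf A_l$, $\theta_{pl}L^{-3}$ between $\mathsf B_l$ and $\mathsf C_p$, and $L^{-5}$ between $\mathsf C_p$ and $\mathsf A_{l(p)}$. As $y_l>1$, along each of these edges the potential rises by an amount $d$ of order $L$, so that $\cJ(a,b,d)=da$ up to an exponentially small error. In the time $t/L$, and up to locally uniform errors $O(1/L)$ on the right-hand sides, \eqref{pow} becomes
\begin{align*}
 y_l'&=1-a_l,\\
 L^{-1}b_l'&=e^{\xi_l}-y_lb_l,\qquad L^{-1}\xi_l'=y_l-b_l,\\
 L^{-6}\zeta_p'&=\theta_p\cdot\xi-\zeta_p,\\
 L^{-5}r_p'&=s_pe^{\zeta_p}-(y_{l(p)}-1)r_p,\\
 L^{-1}a_l'&=\sum_{p:\,l(p)=l}(y_l-1)r_p-a_l .
\end{align*}
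The last four lines form a cascade as in Lemma \ref{lem:fast}, with the equilibrium
\[
 b_l=y_l,\quad\xi_l=2\ln y_l,\quad e^{\zeta_p}=y^{2\theta_p},\quad r_p=\frac{s_py^{2\theta_p}}{y_{l(p)}-1},\quad a_l=\sum_{p:\,l(p)=l}s_py^{2\theta_p}.
\]
We may assume that every $l$ occurs as some $l(p)$, adding small terms to \eqref{mono} otherwise, so that all these densities are positive. The Jacobian of the pair $(b_l,\xi_l)$ has trace $-y_l$ and determinant $y_l^2$, and the other diagonal entries are negative. Lemma \ref{lem:fast} applies and yields \eqref{mono}.
\end{proof}

All interactions in \eqref{mono} have the same sign. This restriction disappears for the differences $y_l-y_0$.

\begin{lemma}\label{lem:any}
Monomial systems emulate every vector field $F$ on $\R^m$, with $\Pi y$ a positive multiple of $(y_l-y_0)_{l=1,\dots,m}$.
\end{lemma}
\begin{proof}
Given $K$, choose $R_1$ with $K\subset(-R_1,R_1)^m$ and put $z_l=R_1(y_l-y_0)$. For $y_0=2$, the monomial $y^{2\theta}$ is a positive multiple of $\exp(2\sum_{l\ge1}\theta_l\ln(2+z_l/R_1))$, where $\theta_1,\dots,\theta_m\ge0$ are arbitrary with sum at most one. Difference quotients in $\theta$ at $0$ show that the closed linear span of these functions in $C^0(K)$ contains all polynomials in $\ln(2+z_l/R_1)$, $l=1,\dots,m$. By the Stone-Weierstrass theorem it is all of $C^0(K)$. So there are finitely many vectors $\theta_k$ and numbers $a_{lk}>0$, $l=0,\dots,m$, such that the functions
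\[
 f_l(z,y_0):=R_1\sum_k(a_{0k}-a_{lk})\,y^{2\theta_k}
\]
satisfy $|f(z,2)-F(z)|\le\frac\delta2$ on $K$. Consider the monomial system
\[
 \dot y_l=1-\tfrac14y_0^2-\eps\sum_ka_{lk}\,y^{2\theta_k},\qquad l=0,\dots,m .
\]
In the time $\eps t$ it reads $z'=f(z,y_0)$, $\eps y_0'=1-\frac14y_0^2+O(\eps)$. We apply Lemma \ref{lem:fast} with $\omega\equiv2$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main}, \ref{thm:osc} and \ref{thm:chaos}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K=\overline B_{R+1}$. The inequality $F(z)\cdot z<0$ also holds on a sphere of radius slightly larger than $R$. By the barrier argument, we may therefore assume $\delta$ so small that $\delta$-solutions starting in $\overline B_{R+\delta}$ never reach $\partial K$. We combine Lemmata \ref{lem:any}, \ref{lem:mono}, \ref{lem:pow} and \ref{lem:circ} by means of Lemma \ref{lem:trans}. For every large $\chi$, this gives an anchored network that $(K,\delta)$-emulates $F$. In the last three of these steps the potentials of the nodes $\mathsf A_l$ undergo a common shift and scaling, so the composite map is $\Pi X=M(c_{\mathsf A_l}-c_{\mathsf A_0})_l$ for some $M>0$.

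Now apply Proposition \ref{prop:red} with $\cK=\iota(\overline B_R)$ and a small $\eta<\delta$, and rename the points belonging to $\mathsf A_l$ as $p_l$. For data in $\cU$, the curve $X$ is an $\eta$-solution of \eqref{net}. If $\kappa=\mu=0$, the term \eqref{anchor} is constant along $X$ by conservation of mass, and it is $O(\eta)$ because it vanishes on $\cK$. In both cases $X$ is thus a $C\eta$-solution of the anchored network. For small $\eta$, the curve $Z=\Pi X(\cdot/\lambda)$ starts in $\overline B_{R+\delta}$ and is a $\delta$-solution of $F$ as long as it stays in $K$, hence for all times. This proves i) and ii), and iii) follows from Proposition \ref{prop:red} ii) with $X^0=\iota(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osc}]
Take the circuit and $\eta$ from Lemma \ref{lem:osc} for $\delta=1$, and a compact neighbourhood $K$ of $\cA$. For large $\chi$, Lemma \ref{lem:circ} provides an anchored network on the path $0,1,2$ that $(K,\eta)$-emulates it. We apply Proposition \ref{prop:red} with $\cK=\{\iota(Y_*)\}$ and sufficiently small tolerance. The domain is a chain of three chambers and hence diffeomorphic to a ball. As in the previous proof, $\Pi X(\cdot/\lambda)$ starts $\eta$-close to $Y_*$ and is an $\eta$-solution of the circuit while it stays in $K$. It therefore remains in $\cA$, and $c(p_2,\cdot)=\frac12+\frac{x_2}\chi$ does not converge.
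\end{proof}

For the last theorem we let a flow iterate the angle-doubling map, using a clock and two registers as in \cite{branicky}.

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
Identify $\R^6$ with $\mathbb C^3\ni z=(q,a,b)$ and let $\Psi(a)=a^2/\max\{|a|,\frac12\}^2$. For $|z|\le4$ we define $F$ by
\[
 q'=2\pi iq+(1-|q|^2)q,\qquad b'=L(\operatorname{Im}q)_+\big(\Psi(a)-b\big),\qquad a'=L(-\operatorname{Im}q)_+(b-a),
\]
and we extend it so that $F(z)\cdot z<0$ for $|z|=5$. A trajectory starting at $(i,a,b)$ with $|a|,|b|\le2$ keeps these bounds. At time one it has returned to $q=i$, its second component is $\Psi(a)+O(e^{-L/2\pi})$, and its third has modulus at most $1+O(e^{-L/2\pi})$. We fix $L$ large, apply Theorem \ref{thm:main} with $R=5$ and small $\delta$, and consider the solutions belonging to $z=(i,e^{i\vartheta},0)$, $\vartheta\in[0,1]$. By Lemma \ref{lem:loc}, the closure $\mathcal S$ of the union of their orbits is compact and positively invariant.

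Let $\tilde q$ be the first component of the smoothed curve \eqref{smooth} of $Z$. It stays $O(\delta)$-close to the unit circle, and its argument grows at the rate $2\pi+O(\delta)$. Let $s_0=0$, and for $k\ge1$ let $s_k\le2k$ be the time at which this argument equals $\frac\pi2+2\pi k$. Then $s_k$ and $a_k:=a(s_k)$ depend continuously on $\vartheta$. Gronwall's lemma and induction give
\[
 |a_0-e^{i\vartheta}|\le\tfrac1{100},\qquad|a_{k+1}-\Psi(a_k)|\le\tfrac1{100},\qquad|b(s_k)|\le2 .
\]
Hence the $a_k$ have continuous arguments $\vartheta_k$ with $|\vartheta_0-\vartheta|\le\frac1{50}$ and $|\vartheta_{k+1}-2\vartheta_k|\le\frac1{50}$. Thus $|\vartheta_k-2^k\vartheta|\le2^k/25$, and there are $2^{k-1}$ parameters whose values of $\vartheta_k$ differ pairwise by at least one.

Take two of them, and mark the second by a star. At the first $j\le k$ with $|\vartheta_j-\vartheta_j^*|\ge1$, this difference is less than $\pi$, so $|a_j-a_j^*|\ge\frac12$. Suppose that $|Z-Z^*|\le\delta$ on $[0,2k]$. Then the arguments of $\tilde q$ and $\tilde q^*$ differ by $O(\delta)$ there, whence $|s_j-s_j^*|+|a_j-a_j^*|\le C\delta$ with $C$ depending on $F$ only. For small $\delta$ this is a contradiction. Since $Z$ is a bounded linear function of the state, for every $k$ the set $\mathcal S$ contains $2^{k-1}$ points whose orbits separate by a fixed distance before time $2k/\lambda$. The topological entropy on $\mathcal S$ is therefore at least $\frac\lambda2\ln2$.
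\end{proof}

\end{document}
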